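\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\m{{\mathfrak{m}}}
\def\p{{\mathfrak{p}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Unconditional addition-deletion theorems for the Solomon-Terao polynomials, and the degree and palindromicity conjectures}
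\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove addition and deletion formulas for the Solomon-Terao polynomial of an arbitrary hyperplane arrangement. Abe's hypotheses on projective dimension and local surjectivity are replaced by correction terms, one for each flat, which are computed in a finite-dimensional algebra. For tame arrangements we decide when the corrections vanish, and obtain a division theorem. We also settle two conjectures on the reduced Solomon-Terao polynomial. It is always monic of degree the number of hyperplanes. Its palindromicity characterizes freeness among tame arrangements, but not in general: there is a counterexample with $33$ hyperplanes in $\Q^{15}$.
\end{abstract}

\section{Introduction}

Let $\A$ be an arrangement of $n$ linear hyperplanes in $V=\K^\ell$, where $\K$ is any field. Put $S:=\Sym(V^*)$, choose an equation $\alpha_H$ for each $H\in\A$, and put $Q=Q(\A):=\prod_{H\in\A}\alpha_H$. We place $\wedge^pV$ in degree zero, and write $\iota_\alpha$ for the contraction with $\alpha\in V^*$. Throughout,
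$$
y:=t(x-1)-1,\qquad [e]:=1+x+\cdots+x^{e-1}.
$$

\begin{define}[\cite{ST}, \cite{AMMN}]
The \textbf{logarithmic derivation modules} and the \textbf{Solomon-Terao polynomial} of $\A$ are
\begin{align*}
D^p(\A)&:=\{\theta\in S\otimes\wedge^pV\mid \iota_{\alpha_H}\theta\in\alpha_HS\otimes\wedge^{p-1}V\ (\forall H\in\A)\},\\
\Psi(\A)=\Psi(\A;x,t)&:=\sum_{p=0}^\ell\Hilb(D^p(\A);x)\,y^p.
\end{align*}
The \textbf{reduced Solomon-Terao polynomial} is $ST(\A;x):=\Psi(\A;x,-1)$. We call $\A$ \textbf{free} if $D(\A):=D^1(\A)$ is a free module, and \textbf{tame} if $\pd_SD^p(\A)\le\ell-p$ for all $p$.
\end{define}

Solomon and Terao \cite{ST} proved that $\Psi(\A)$ is a polynomial which specializes to the characteristic polynomial:
\begin{equation}
\Psi(\A;1,t)=(-1)^\ell\chi(\A;t).
\label{STformula}
\end{equation}
So one would like to lift the deletion-restriction formula from $\chi$ to $\Psi$. Fix $H\in\A$. Let $\A':=\A\setminus\{H\}$, let $\A^H$ be the restriction onto $H$, and denote reduction modulo $\alpha_H$ by a bar. Terao's polynomial $B:=\overline{Q(\A')}/Q(\A^H)$ has degree $d:=|\A'|-|\A^H|$. The maps $\rho^p(\theta):=\overline\theta$ and $\partial^p(\theta):=\overline{\iota_{\alpha_H}\theta}$ give two exact sequences, the \textbf{Euler sequence} and Abe's \textbf{$B$-sequence} (\cite{A2}, (1.1) and Theorem 1.6):
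\begin{align}
&0\to D^p(\A')[-1]\xrightarrow{\cdot\alpha_H}D^p(\A)\xrightarrow{\rho^p}D^p(\A^H),\label{euler}\\
&0\to D^p(\A)\to D^p(\A')\xrightarrow{\partial^p}B\,D^{p-1}(\A^H).\label{Bseq}
\end{align}
Neither is right exact in general. Abe gave sufficient conditions for right exactness and deduced the following.

\begin{theorem}[Theorems 1.5 and 1.7, \cite{A2}]
Let $k<\ell-2$. If, for all $p$, $\pd_SD^p(\A')\le k$ and $\rho^p$ is surjective for the localizations at all flats in $H$ of codimension at most $k+2$, then
\begin{equation}
\Psi(\A)=x\Psi(\A')+\Psi(\A^H).
\label{add}
\end{equation}
If the same conditions hold for $D^p(\A)$ and $\partial^p$, then
\begin{equation}
\Psi(\A')=\Psi(\A)+x^dy\,\Psi(\A^H).
\label{del}
\end{equation}
\label{Abe}
\end{theorem}

Later work treats tame arrangements that are locally free along $H$ \cite{A3}, bounds $\dim\coker\rho^1$ when $\ell=3$ \cite{AK}, and describes the associated primes of $\coker\rho^{\ell-1}$ through residue ideals \cite{AM}. Our first aim is a formula valid for every pair $(\A,H)$.

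For $X$ in the intersection lattice $L(\A)$, let $\A_X:=\{K\in\A\mid K\supset X\}$, and let $\A_X/X$ be the essential arrangement it induces in $V/X$. Put
$$
Q_X:=Q(\A_X),\quad n_X:=|\A_X|,\quad r_X:=\codim_VX,\quad \kappa_X:=x^{n-n_X}(-t)^{\dim X}.
$$
The correction terms come from rewriting (\ref{euler}) and (\ref{Bseq}) over a finite-dimensional ring.

\begin{define}
Let $\A$ be essential. Its central \textbf{zonotopal algebra} (see \cite{HR}) is
$$
Z=Z(\A):=S/(Q/Q_Y\mid 0\neq Y\in L(\A)).
$$
For a graded quotient ring $R$ of $S$, define $D^p(\A;R)$ like $D^p(\A)$, with $R$ in place of $S$. Put
\begin{align*}
C^p(\A,H)&:=\coker\big(\rho^p:D^p(\A;Z)\to D^p(\A^H;\overline Z)\big),\\
E^p(\A,H)&:=\coker\big(\partial^p:D^p(\A';Z)\to B\,D^{p-1}(\A^H;Z(\A^H))\big).
\end{align*}
\label{defCE}
\end{define}

We show in \S4 that multiplication by $B$ embeds $Z(\A^H)$ in $\overline Z$ and that these maps are well defined. The main theorem is as follows.

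\begin{theorem}[Addition-deletion theorem]
Let $\A$ be any arrangement and $H\in\A$. For each flat $X\subset H$ there are $a_X,b_X\in\Z_{\ge0}[x,y]$ such that
\begin{align*}
(1+xy)\,a_X&=\sum_p\Hilb(C^p(\A_X/X,H/X);x)\,y^p,\\
(1+xy)\,b_X&=\sum_p\Hilb(E^p(\A_X/X,H/X);x)\,y^p.
\end{align*}
They involve only monomials $x^iy^p$ with $i<n_X-r_X$ and $1\le p\le r_X-2$. With sums over all flats $X\subset H$, we have
\begin{align}
\Psi(\A)&=x\Psi(\A')+\Psi(\A^H)-(1+xy)\sum\kappa_Xa_X,\label{main1}\\
\Psi(\A')&=\Psi(\A)+x^dy\,\Psi(\A^H)-(1+xy)\sum\kappa_Xb_X,\label{main2}\\
\Psi(\A)&=([d+1]-tx^{d+1})\Psi(\A^H)-(1-tx)\sum\kappa_X(a_X+xb_X).\label{main3}
\end{align}
Formula (\ref{add}) holds if and only if all $a_X$ vanish, and (\ref{del}) if and only if all $b_X$ vanish. Moreover, in terms of M\"obius functions,
\begin{equation}
(a_X+b_X)|_{x=1,\,y=-1}=(n_X-|\A_X^H|)\,|\mu_{\A^H}(X)|-|\mu_\A(X)|.
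\label{main4}
\end{equation}
\label{main}
\end{theorem}

Under the hypotheses of Theorem \ref{Abe} the corrections vanish, see Remark \ref{recover}. For essential $\A$ in $\K^3$, (\ref{main4}) reads
$$
\dim\coker\rho^1+\dim\coker\partial^1=\chi_0(\A;|\A^H|-1),
$$
where $\chi_0:=\chi/(t-1)$. This supplies the missing term in the inequality of Abe and Kawanoue \cite{AK}. For tame arrangements, the vanishing of the corrections can be decided without looking at any $D^p$ with $p\ge2$.

\begin{theorem}[Tame addition, deletion and division]
Let $H\in\A$.
\begin{itemize}
\item[(1)] If $\A'$ is tame, then (\ref{add}) holds if and only if $\rho^1$ is surjective.
\item[(2)] If $\A$ is tame, then (\ref{del}) holds if and only if $D(\A')_d\neq D(\A)_d$.
\item[(3)] If $\A$ and $\A'$ are tame, then the following are equivalent:
\begin{itemize}
\item[(i)] $\chi(\A^H;t)$ divides $\chi(\A;t)$;
\item[(ii)] both (\ref{add}) and (\ref{del}) hold;
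\item[(iii)] $\Psi(\A)=([d+1]-tx^{d+1})\Psi(\A^H)$.
\end{itemize}
\end{itemize}
\label{tame}
\end{theorem}

Part (3) is an analogue of the division theorem for freeness \cite{A1}. Parts (1) and (3) fail without tameness, by Examples \ref{exB} and \ref{exdiv}.

The tool behind these results is a filtration indexed by $L(\A)$. Applied to $D^p(\A)$ itself, it gives the following.

\begin{theorem}[Local expansion]
For essential $\B$, put $\psi(\B):=\sum_p\Hilb(D^p(\B;Z(\B));x)\,y^p$. Then, for every $\A$,
$$
\Psi(\A)=\sum_{X\in L(\A)}\kappa_X\,\psi(\A_X/X).
$$
For $X\neq V$, the polynomial $\psi(\A_X/X)$ involves only monomials $x^iy^p$ with $i\le n_X-r_X$ and $p\le r_X-1$.
\label{expansion}
\end{theorem}

The paper \cite{A2} ends with two conjectures going back to \cite{AMMN}. Its Conjecture 6.7 says that $ST(\A;x)$ is monic of degree $n$. Abe \cite{A4} proved this for tame $\A$. Cai, Chen, Zeng and Zhang \cite{CCZZ} proved the corresponding statement for the Solomon-Terao algebra of every complex arrangement. However, $ST(\A;x)$ also involves the higher homology of the Solomon-Terao complex, which by \cite{CCZZ} vanishes only in the tame case. We prove the conjecture in full.

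\begin{theorem}
For every $\A$, the polynomial $ST(\A;x)$ is monic of degree $n$. Also, $\Tor_i^S(D^p(\A),\K)_j=0$ for all $i,p$ and all $j>n$.
\label{degree}
\end{theorem}

Conjecture 6.8 of \cite{A2} says that $\A$ is free if and only if $ST(\A;x)$ is palindromic. It is treated there for certain arrangements next to free ones. Our answer has two sides.

\begin{theorem}
(1)\,\, If $\A$ is tame, then
$$
x^nST(\A;x^{-1})-ST(\A;x)=(1-x^2)\Delta(x)
$$
with $\Delta\in\Z_{\ge0}[x]$, and $\Delta=0$ if and only if $\A$ is free. So the conjecture is true for tame arrangements.

(2)\,\, The conjecture is false in general. There is an irreducible non-free arrangement $\A$ of $33$ hyperplanes in $\Q^{15}$ with the palindromic polynomial
$$
ST(\A;x)=[2]^5[3]^4\,\frac{([4]^4-x)([4]^4-x^{11})}{[5]}.
$$
\label{palin}
\end{theorem}

In contrast, the two-variable polynomial detects freeness with no hypothesis.

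\begin{theorem}
An arrangement $\A$ is free if and only if $\Psi(\A;x,t)$ splits into linear factors in $\Q(x)[t]$.
\label{factor}
\end{theorem}

The paper is arranged as follows. Standard facts are collected in \S2, and the filtration is constructed in \S3. In \S4 we prove Theorems \ref{main}--\ref{degree}. In \S5 we prove Theorems \ref{palin} (1) and \ref{factor}. In \S6 we give examples, prove Theorem \ref{palin} (2), and state what we leave open.

\section{Preliminaries}

We order $L(\A)$ by reverse inclusion. The meet $X\wedge Y$ is the flat with $\A_{X\wedge Y}=\A_X\cap\A_Y$. Let $P_X\subset S$ be the ideal of $X$, let $S_X:=\Sym((V/X)^*)\subset S$, and let $\m$ be the graded maximal ideal. The Euler derivation is $\theta_E$. We use freely that
$$
1+x^ey=(1-x)([e]-tx^e).
$$
In particular, $1+y=-t(1-x)$ and $1+xy=(1-x)(1-tx)$.

\begin{prop}[\cite{ST}; Chapter 4, \cite{OT}]
\begin{itemize}
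\item[(1)] The modules $D^p(\A)$ are reflexive and form an algebra under $\wedge$. We have $D^0(\A)=S$ and $D^\ell(\A)=QS\otimes\wedge^\ell V$.
\item[(2)] $D^p(\A)$ and $D^p(\A_X)$ coincide after inverting $Q/Q_X$.
\item[(3)] If every member of $\B$ contains $X$, then a choice of complement of $X$ gives $D^\bullet(\B)=D^\bullet(\B/X)\otimes_\K\Sym(X^*)\otimes_\K\wedge^\bullet X$.
\item[(4)] If $\A$ is free with exponents $(d_1,\ldots,d_\ell)$, then $D^p(\A)=\wedge^pD(\A)$ and $\Psi(\A)=\prod_i([d_i]-tx^{d_i})$. So $ST(\A;x)=\prod_i[d_i+1]$.
\end{itemize}
\label{standard}
\end{prop}

The next two facts are also known. We include their short proofs.

\begin{prop}
Let $\lambda_K\in\K$ $(K\in\A)$ have sum $1$, and put $h:=\sum_K\lambda_K\alpha_K^{-1}\iota_{\alpha_K}$. Then $h$ maps $D^p(\A)$ to $D^{p-1}(\A)$, and
\begin{equation}
h(\theta_E\wedge\theta)+\theta_E\wedge h(\theta)=\theta.
\label{homotopy}
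\end{equation}
For $G_p:=D^p(\A)\cap\ker h$ we have $D^p(\A)=G_p\oplus\theta_E\wedge G_{p-1}\simeq G_p\oplus G_{p-1}[-1]$. Thus $\Psi(\A)=(1+xy)\sum_p\Hilb(G_p;x)y^p$.
\label{split}
\end{prop}

\noindent\textbf{Proof}.
Let $\theta\in D^p(\A)$ and $K,L\in\A$. Then $\iota_{\alpha_L}\iota_{\alpha_K}\theta$ is zero if $K=L$, and divisible by $\alpha_K\alpha_L$ otherwise. This gives the first claim. The rest follows because $h$ is an antiderivation with $h^2=0$ and $h(\theta_E)=1$.\owari

\begin{prop}
If $\A$ is essential, then $Z(\A)_j=0$ for $j>n-\ell$.
\label{Zdegree}
\end{prop}

\noindent\textbf{Proof}.
Consider a homogeneous fraction $f/Q(\B)$ of degree $>-\ell$, with $\B\subset\A$. If $\B$ is essential, then $\deg f>|\B|-\ell\ge0$, so $f\in(\alpha_K\mid K\in\B)$. The fraction is then a sum of fractions of the same degree with denominators $Q(\B\setminus\{K\})$. Starting from $f/Q$ with $f\in S_j$, we repeat this until every denominator divides some $Q_Y$ with $Y\neq0$. Now multiply by $Q$.\owari

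\section{Local systems and their filtration}

The following notion is modelled on the local functors of \cite{ST} and on Yuzvinsky's sheaves on $L(\A)$ \cite{Y}. We require the module at $X$ to be defined over $S_X$, and the maps go from smaller localizations to larger ones.

\begin{define}
An \textbf{$\A$-system} $M$ consists of finitely generated graded $S_X$-modules $M_X$ for $X\in L(\A)$, and $S_Y$-linear maps $M_Y\to M_X$ of degree $n_X-n_Y$ for $Y<X$, compatible with composition. We require that $S_X\otimes_{S_Y}M_Y\to M_X$ become bijective after inverting $Q_X/Q_Y$. Put
\begin{align*}
M(X)&:=(S\otimes_{S_X}M_X)[-(n-n_X)],\\
N_X(M)&:=M_X\Big/\sum_{Y<X}S_X\cdot\operatorname{im}(M_Y\to M_X).
\end{align*}
\end{define}

The maps $M(Y)\to M(X)$ have degree zero. Since $S_X$ is flat over $S_Y$, kernels and cokernels of morphisms of $\A$-systems are again $\A$-systems.

The basic example is $\mathsf S$, with $\mathsf S_X=S_X$ and with multiplication by $Q_X/Q_Y$ as maps. For this example the next theorem is a form of the partial fraction decomposition, compare \cite{BV}.

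\begin{theorem}[Filtration theorem]
Let $M$ be an $\A$-system and $X\in L(\A)$.
\begin{itemize}
\item[(1)] $N_X(M)$ is finite dimensional over $\K$.
\item[(2)] The maps $M(Y)\to M(X)$ are injective. List the flats $Y\le X$ as $Y_1,Y_2,\ldots$ by non-decreasing codimension, and put $F_i:=\sum_{j\le i}M(Y_j)\subset M(X)$. Then, for $Y=Y_i$,
$$
F_i/F_{i-1}\simeq(S\otimes_{S_Y}N_Y(M))[-(n-n_Y)].
$$
In particular,
\begin{equation}
\Hilb(M(X);x)=\sum_{Y\le X}\frac{x^{n-n_Y}\Hilb(N_Y(M);x)}{(1-x)^{\dim Y}}.
\label{hilb}
\end{equation}
\item[(3)] The functor $N_X$ is exact.
\end{itemize}
\label{filtration}
\end{theorem}

\noindent\textbf{Proof}.
(1)\,\, Let $\p$ be a prime of $S_X$ other than the graded maximal ideal. Then $\{K\in\A_X\mid\alpha_K\in\p\}=\A_Y$ for some $Y<X$. Since $Q_X/Q_Y\notin\p$, we get $N_X(M)_\p=0$.

(2)\,\, By (1), $S\otimes_{S_Y}N_Y(M)$ has a finite filtration by shifts of $S/P_Y$. So it has no associated prime other than $P_Y$.

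We use induction on $r_X$. For $Y<X$, the induction hypothesis shows that every associated prime of $M(Y)$ is some $P_W$ with $W\le Y$. None of these contains $Q_X/Q_Y$, so $M(Y)\to M(X)$ is injective.

Now let $Y=Y_i$, and consider the surjection
\begin{equation}
(S\otimes_{S_Y}N_Y(M))[-(n-n_Y)]=M(Y)\Big/\sum_{W<Y}M(W)\longrightarrow F_i/F_{i-1}.
\label{surj}
\end{equation}
For $j<i$ we have $Y_j\wedge Y<Y$ and $Q_{Y_j}/Q_{Y_j\wedge Y}\notin P_Y$. Hence $M(Y_j)$ and $M(Y_j\wedge Y)$ have the same localization at $P_Y$, and so do $F_{i-1}$ and $\sum_{W<Y}M(W)$. Thus the kernel of (\ref{surj}) vanishes at $P_Y$. It has no other possible associated prime, so it is zero.

(3)\,\, The functor $N_X$ is right exact by definition. By (\ref{hilb}) and induction on $r_X$, the series $\Hilb(N_X(-);x)$ is additive on short exact sequences. Together these give exactness.\owari

\section{Proof of main results}

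We first express (\ref{euler}) and (\ref{Bseq}) in terms of $\A$-systems. For $W\in L(\A)$, put $\mathsf S^W_X:=S_X/(P_W\cap S_X)$ if $X\subset W$, and $\mathsf S^W_X:=0$ otherwise. This is a quotient system of $\mathsf S$, because $Q_X/Q_Y\in P_W$ whenever $X\subset W$ and $Y\not\subset W$. Using the contractions with the defining forms, we obtain the $\A$-systems
\begin{align*}
\mathsf D^p&:=\ker\Big(\mathsf S\otimes\wedge^pV\to\bigoplus_{K\in\A}\mathsf S^K\otimes\wedge^{p-1}V\Big),\\
\mathsf D'^{\,p}&:=\ker\Big(\mathsf S\otimes\wedge^pV\to\bigoplus_{K\in\A'}\mathsf S^K\otimes\wedge^{p-1}V\Big),\\
\mathsf D''^{\,p}&:=\ker\Big(\mathsf S^H\otimes\wedge^pH\to\bigoplus_{W\in\A^H}\mathsf S^W\otimes\wedge^{p-1}H\Big).
\end{align*}
After tensoring with $S$, their modules at $X$ are $D^p(\A_X)$, $D^p(\A_X\setminus\{H\})$ and $D^p(\A_X^H)$. The last is read as zero if $X\not\subset H$.

For $X\subset H$, Terao's polynomial of $(\A_X,H)$ is $B_X=\prod_{W\in\A_X^H}\alpha_W^{n_W-2}$, up to a scalar. For $X\subset Y\subset H$ we have, again up to a scalar,
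\begin{equation}
\overline{Q_X/Q_Y}=\frac{B_X}{B_Y}\cdot\frac{Q(\A_X^H)}{Q(\A_Y^H)},
\label{BQ}
\end{equation}
and both factors are polynomials. Hence $\mathsf B^p_X:=B_X\mathsf D''^{\,p}_X$ defines a subsystem of $\mathsf D''^{\,p}$. The sequences (\ref{euler}) and (\ref{Bseq}) for the localizations give morphisms of systems, and we put
$$
\mathsf C^p:=\coker(\rho^p:\mathsf D^p\to\mathsf D''^{\,p}),\qquad
\mathsf E^p:=\coker(\partial^p:\mathsf D'^{\,p}\to\mathsf B^{p-1}).
$$
For the center $T:=\bigcap_{K\in\A}K$, the modules $\mathsf D^p(T)$, $\mathsf C^p(T)$ and $\mathsf E^p(T)$ are $D^p(\A)$ and the cokernels in (\ref{euler}) and (\ref{Bseq}).

\begin{prop}
If $\A$ is essential, then the maps in Definition \ref{defCE} are well defined, and
$$
N_0(\mathsf D^p)=D^p(\A;Z),\quad N_0(\mathsf C^p)=C^p(\A,H),\quad N_0(\mathsf E^p)=E^p(\A,H).
$$
\label{identify}
\end{prop}

\noindent\textbf{Proof}.
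By definition $N_0(\mathsf S)=Z$. Since $Q/Q_Y\in P_W$ for $Y\not\subset W$, we also have $N_0(\mathsf S^W)=Z/P_WZ$. By Theorem \ref{filtration} (3), $N_0$ commutes with kernels. So it sends $\mathsf D^p$, $\mathsf D'^{\,p}$ and $\mathsf D''^{\,p}$ to $D^p(\A;Z)$, $D^p(\A';Z)$ and $D^p(\A^H;\overline Z)$.

By (\ref{BQ}), division by $B$ identifies $N_0(\mathsf B^p)$ with the module $N_0(\mathsf D^p)$ of the arrangement $\A^H$, which is $D^p(\A^H;Z(\A^H))$. By exactness, multiplication by $B$ embeds it in $N_0(\mathsf D''^{\,p})$. For $p=0$ this is the embedding of $Z(\A^H)$ in $\overline Z$. Finally, $N_0$ commutes with cokernels.\owari

Let $M^\bullet$ be one of $\mathsf D^\bullet,\mathsf C^\bullet,\mathsf E^\bullet$, and let $X\in L(\A)$. In the last two cases $M^\bullet_X=0$ unless $X\subset H$, so assume $X\subset H$ there. Choose a complement of $X$. The contractions with $\alpha_K$, $K\in\A_X$, kill $X$. Hence, on the flats $Y\le X$, the system $M^\bullet$ is the corresponding system $M^\bullet_{/X}$ of $\A_X/X$ tensored with $\wedge^\bullet X$. So
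\begin{equation}
N_X(M^\bullet)=N_0(M^\bullet_{/X})\otimes\wedge^\bullet X.
\label{kunneth}
\end{equation}
Since $(1+y)/(1-x)=-t$, formula (\ref{hilb}) gives
\begin{equation}
\sum_p\Hilb(M^p(T);x)y^p=\sum_X\kappa_X\sum_p\Hilb(N_0(M^p_{/X});x)y^p.
\label{master}
\end{equation}

\noindent\textbf{Proof of Theorem \ref{expansion}}.
The formula is (\ref{master}) for $\mathsf D^\bullet$, combined with Proposition \ref{identify}. The bound on $i$ is Proposition \ref{Zdegree}. If $\A$ is essential and $\ell\ge1$, then $D^\ell(\A)=QS\otimes\wedge^\ell V$ is generated by the image of $\mathsf D^\ell_V$. So $N_0(\mathsf D^\ell)=0$. Applied to $\A_X/X$, this gives the bound on $p$.\owari

\noindent\textbf{Proof of Theorem \ref{degree}}.
Put $t=-1$, so $y=-x$, in Theorem \ref{expansion}. The flat $V$ contributes $x^n$. Any other flat contributes a polynomial of degree at most
$$
(n-n_X)+(n_X-r_X)+(r_X-1)=n-1.
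$$
Next, by Theorem \ref{filtration}, (\ref{kunneth}) and Theorem \ref{expansion}, $D^p(\A)$ has a finite filtration by modules $(S/P_X)[-e]$ with $e\le n-r_X$. The Koszul resolution of such a module has all its generators in degrees at most $e+r_X\le n$.\owari

The factor $1+xy$ in Theorem \ref{main} comes from the following.

\begin{prop}
If $\A$ is essential, then $C^\bullet(\A,H)$ and $E^\bullet(\A,H)$ are exact complexes under $\theta_E\wedge$. They vanish for $p=0$ and $p=\ell$.
\label{exact}
\end{prop}

\noindent\textbf{Proof}.
The maps $\rho^0$ and $\partial^\ell$ in (\ref{euler}) and (\ref{Bseq}) are surjective by Proposition \ref{standard} (1). The targets of $\rho^\ell$ and $\partial^0$ are zero. This proves the last assertion, and with it the case $\ell=1$.

Let $\ell\ge2$ and use induction. Choose $K\in\A'$ and put $h:=\alpha_K^{-1}\iota_{\alpha_K}$. Both $h$ and $\theta_E\wedge$ act on all terms of (\ref{euler}) and (\ref{Bseq}). They commute with $\rho$ and anticommute with $\partial$. By (\ref{homotopy}), the complex $(\mathsf C^\bullet(0),\theta_E\wedge)$ is exact.

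Each $\mathsf C^\bullet(Y)$ is a subcomplex, so Theorem \ref{filtration} filters $\mathsf C^\bullet(0)$ by subcomplexes. If $V=U\oplus Y$, then $\theta_E$ is the sum of the Euler derivations of $U$ and $Y$. Thus the quotient belonging to $Y\subset H$ is, up to a shift, the tensor product of complexes
$$
C^\bullet(\A_Y/Y,H/Y)\otimes_\K(\Sym(Y^*)\otimes\wedge^\bullet Y).
$$
For $Y\neq0$ it is exact by induction. The quotients for $Y\not\subset H$ are zero. Hence the last quotient $C^\bullet(\A,H)$ is exact too. The same argument applies to $\mathsf E^\bullet$.\owari

\noindent\textbf{Proof of Theorem \ref{main}}.
Write $C^p:=C^p(\A_X/X,H/X)$, and define
$$
a_X:=\sum_p\Hilb(C^p/\theta_E\wedge C^{p-1};x)\,y^p.
$$
Define $b_X$ from $E^p$ in the same way. By Proposition \ref{exact}, $\theta_E\wedge$ maps $C^p/\theta_E\wedge C^{p-1}$ isomorphically onto $\theta_E\wedge C^p\subset C^{p+1}$, raising degrees by one. This gives the formula for $(1+xy)a_X$ and the range of $p$. With Proposition \ref{Zdegree} it gives the range of $i$. The same holds for $b_X$.

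By (\ref{master}), the cokernels in (\ref{euler}) and (\ref{Bseq}) satisfy
\begin{equation}
\begin{split}
\sum_p\Hilb(\coker\rho^p;x)y^p&=(1+xy)\sum\kappa_Xa_X,\\
\sum_p\Hilb(\coker\partial^p;x)y^p&=(1+xy)\sum\kappa_Xb_X.
\end{split}
\label{cok}
\end{equation}
Taking Hilbert series in the two sequences now gives (\ref{main1}) and (\ref{main2}). Since $x$ and $y$ are algebraically independent, (\ref{add}) holds exactly when all $\coker\rho^p$ vanish. By Theorem \ref{filtration} this means that all $a_X$ vanish. The same applies to (\ref{del}).

To get (\ref{main3}), substitute (\ref{main2}) into (\ref{main1}) and divide by $1-x$. To get (\ref{main4}), apply (\ref{main3}) to $\A_X/X$ at $(x,t)=(1,0)$ and use (\ref{STformula}).\owari

Next we see where the first correction can occur. The local cohomology argument is the one underlying Abe's surjection theorem (\cite{A2}, Theorem 3.2).

\begin{prop}
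Let $X$ be minimal in $L(\A)$ with $a_X\neq0$, put $r:=r_X$, and suppose that $y^p$ occurs in $a_X$. Then
$$
\pd_SD^j(\A')\ge r-2\qquad(p\le j\le p+1+\ell-r).
$$
In particular, $p=1$ if $\A'$ is tame. The same holds with $b_X$ and $\A$ in place of $a_X$ and $\A'$.
\label{minimal}
\end{prop}

\noindent\textbf{Proof}.
Note that $r\ge3$. Let $\B:=\A_X/X$, and let $\B'$ and $\B''$ be its deletion and restriction with respect to $H/X$. Let $I^q$ be the image of $D^q(\B)\to D^q(\B'')$. By minimality and Theorem \ref{filtration}, $D^q(\B'')/I^q=C^q(\B,H/X)$. This module has finite length, and it is nonzero for $q=p$ and $q=p+1$.

Over $S_X$ we have $H^0_\m(D^q(\B''))=0$, and $H^1_\m(D^q(\B))=0$ by reflexivity. Hence
$$
C^q(\B,H/X)\hookrightarrow H^1_\m(I^q)\hookrightarrow H^2_\m(D^q(\B'))[-1].
$$
By the Auslander-Buchsbaum formula, $\pd_{S_X}D^q(\B')\ge r-2$ for $q=p,p+1$.

For $j$ in the given range, Proposition \ref{standard} (2) and (3) show that $D^j(\A')_{P_X}$ has the direct summand $S_{P_X}\otimes_{S_X}D^q(\B')$ for one of these $q$. A minimal graded resolution over $S_X$ remains minimal over $S_{P_X}$. This proves the inequality. If $\A'$ is tame, then $j=p+1+\ell-r$ gives $r-2\le r-p-1$, so $p=1$. For $b_X$, use (\ref{Bseq}) instead of (\ref{euler}).\owari

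\begin{rem}
If $\pd_SD^j(\A')\le k$ for all $j$, then a minimal flat with $a_X\neq0$ has codimension at most $k+2$, and similarly for $b_X$. So Theorem \ref{Abe} follows. In particular, (\ref{add}) holds if $\A'$ is free, and (\ref{del}) holds if $\A$ is free.
\label{recover}
\end{rem}

\noindent\textbf{Proof of Theorem \ref{tame}}.
(1)\,\, If (\ref{add}) holds, then $\rho^1$ is surjective by (\ref{cok}). Conversely, let $\rho^1$ be surjective. Then all $N_X(\mathsf C^1)$ vanish by Theorem \ref{filtration}, so $y^1$ occurs in no $a_X$. By Proposition \ref{minimal}, all $a_X$ vanish.

(2)\,\, In the same way, (\ref{del}) is equivalent to the surjectivity of $\partial^1:D(\A')\to B\overline S$. The target is generated by its one-dimensional part of degree $d$, and the kernel is $D(\A)$.

(3)\,\, By Theorem \ref{main}, (ii) implies (iii). By (\ref{STformula}), (iii) implies (i). Assume (i). The two leading coefficients show that $\chi(\A;t)=(t-d-1)\chi(\A^H;t)$. So (\ref{main3}) at $x=1$ gives
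$$
\sum_X(-t)^{\dim X}(a_X+b_X)|_{x=1,\,y=-1}=0.
$$
Suppose that some $a_X+b_X$ is nonzero, and let $r$ be the least codimension of such a flat. By Proposition \ref{minimal}, $a_X+b_X\in y\,\Z_{\ge0}[x]$ whenever $r_X=r$. Then the coefficient of $(-t)^{\ell-r}$ in the sum is negative, a contradiction. So (ii) holds.\owari

\section{Duality and freeness}

We use a variant of the Solomon-Terao complex \cite{ST} that resolves a ring of dimension one. That tameness makes such complexes acyclic goes back to \cite{OT2}. The comparison of the ring with its canonical module follows the theory of Cayley-Bacharach schemes \cite{GKR}.
\medskip

\noindent\textbf{Proof of Theorem \ref{palin} (1)}.
Extending $\K$ changes neither Hilbert series nor projective dimensions, so let $\K$ be algebraically closed. By Proposition \ref{standard} (3) we may assume that $\A$ is essential. If $\A$ is free, then $\Delta=0$ by Proposition \ref{standard} (4). In particular we may assume that $m:=\ell-1\ge1$.

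Choose $\lambda_K$ with sum $1$ such that $\lambda_X:=\sum_{K\in\A_X}\lambda_K\neq0$ for all flats $X\neq V$. Let $h$ and $G_p$ be as in Proposition \ref{split}. Then $G_\bullet$ is an algebra of reflexive modules, with $G_0=S$, $G_\ell=0$ and $G_m\simeq S[-(n-1)]$. Since $G_p[-1]$ is a summand of $D^{p+1}(\A)$, tameness gives
\begin{equation}
\depth G_p\ge p+1\qquad(0\le p\le m).
\label{depth}
\end{equation}
At a prime of height one, or a prime not containing $Q$, Proposition \ref{standard} (2) and (4) show that $G_1$ is free of rank $m$ and $G_p=\wedge^pG_1$. By reflexivity, the product induces isomorphisms
\begin{equation}
G_p\simeq\Hom_S(G_{m-p},G_m).
\label{pairing}
\end{equation}

Choose a bilinear form $\beta$ on $V$ that is nondegenerate on every flat. Let $\delta$ be the $S$-linear antiderivation with $\delta(w)=\beta(-,w)\in V^*$ for $w\in V$. It anticommutes with all contractions, so it preserves $D^\bullet(\A)$ and $G_\bullet$. Let $\mathbf G$ be the complex with terms $\mathbf G_p:=G_p[-p]$ and differential $\delta$. Put $I:=\delta(G_1)\subset\m$ and $R:=S/I$.

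We claim that the origin is the only common zero of $I$ and $Q$. Let $v\neq0$ with $Q(v)=0$, and let $X\neq V$ be the intersection of the members of $\A$ containing $v$. Put $q:=\delta(\theta_E)$. Locally at $v$, any $\theta\in D(\A_X)$ lies in $D(\A)$, and $\theta-h(\theta)\theta_E$ lies in $G_1$. So $\delta(\theta)-q\,h(\theta)$ lies in $I$ locally at $v$. There are two cases.
\begin{itemize}
\item If $q(v)=0$, take for $\theta$ a constant vector $w\in X$ with $\beta(v,w)\neq0$. The value at $v$ is $\beta(v,w)$.
\item If $q(v)\neq0$, choose coordinates with $X=\{x_1=\cdots=x_r=0\}$ and take $\theta=\sum_{i\le r}x_i\partial_{x_i}$. It vanishes at $v$, and $h(\theta)(v)=\lambda_X$. The value at $v$ is $-q(v)\lambda_X$.
\end{itemize}
Both values are nonzero, which proves the claim. In particular, $\dim R\le1$.

Let $\p\neq\m$ be a prime. For $\theta\in G_1$, the map $\theta\wedge$ is a homotopy between multiplication by $\delta(\theta)$ and zero. So $\mathbf G_\p$ is exact if $I\not\subset\p$. If $I\subset\p$, then $Q\notin\p$, and $\mathbf G_\p$ is the Koszul complex on $m$ generators of an ideal of height at least $m$. So it is acyclic. Thus $H_i(\mathbf G)$ has finite length for $i>0$.

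The acyclicity lemma (\cite{PS}, Lemme 1.8) says that a finite complex with this property is acyclic if its $p$-th term has depth at least $p$ for all $p$. So, by (\ref{depth}), $\mathbf G$ resolves $R$, and moreover $\depth R\ge1$. Hence $R$ is Cohen-Macaulay of dimension one. By Proposition \ref{split},
\begin{equation}
ST(\A;x)=(1-x^2)\Hilb(R;x).
\label{STR}
\end{equation}

Let $\mathbf F$ be the minimal graded free resolution of $R$, which has length $m$. Lift the identity of $R$ to $\varphi:\mathbf F\to\mathbf G$. Write $\mathbf F^\dagger_p:=\Hom_S(\mathbf F_{m-p},\mathbf G_m)$, and likewise for $\mathbf G$. Note that $\mathbf G_m\simeq S[-(n+\ell-2)]$. The complex $\mathbf F^\dagger$ is the minimal free resolution of $W:=\Ext^m_S(R,\mathbf G_m)$, whence
\begin{equation}
\Hilb(W;x)=-x^{n-2}\Hilb(R;x^{-1})
\label{STW}
\end{equation}
as rational functions. By the Leibniz rule, (\ref{pairing}) gives, with suitable signs, an isomorphism of complexes $\mathbf G\simeq\mathbf G^\dagger$. So we have a chain map
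\begin{equation}
\mathbf F\xrightarrow{\varphi}\mathbf G\simeq\mathbf G^\dagger\xrightarrow{\varphi^\dagger}\mathbf F^\dagger,
\label{chain}
\end{equation}
which induces a map $u:R\to W$ of degree zero.

If $I\subset\p\neq\m$, then $\varphi_\p$ is a map between free resolutions of $R_\p$ lifting the identity. So it is a homotopy equivalence, and $u_\p$ is bijective. Hence $\ker u$ and $\coker u$ have finite length, and $\ker u=0$ because $\depth R=1$. Now (\ref{STR}) and (\ref{STW}) give the asserted identity with $\Delta=\Hilb(\coker u;x)$. By Theorem \ref{degree}, $\Delta$ contains no negative power of $x$.

Finally, let $\Delta=0$. Then $u$ is bijective, so (\ref{chain}) is an isomorphism of minimal resolutions. Therefore $\mathbf F_1$ is a direct summand of $\mathbf G_1$. The rank of $\mathbf F_1$ is at least the height $m$ of $I$, while $\mathbf G_1$ is torsion free of rank $m$. So $\mathbf G_1\simeq\mathbf F_1$, and $D(\A)=S\theta_E\oplus G_1$ is free.\owari

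\noindent\textbf{Proof of Theorem \ref{factor}}.
One direction is Proposition \ref{standard} (4). Assume that $\Psi(\A)$ splits. The polynomial $(1-x)^\ell\Psi(\A)\in\Z[x][y]$ has constant term $1$ and leading term $x^ny^\ell$, and it equals $(1+y)^\ell$ at $x=1$. By Gauss's lemma it is $\prod_i(1+x^{d_i}y)$ for some $0\le d_1\le\cdots\le d_\ell$. Thus
$$
\Hilb(D(\A);x)=\frac{\sum_ix^{d_i}}{(1-x)^\ell},
$$
and $D^k(\A)$ vanishes in degrees below $d_1+\cdots+d_k$.

Suppose that $k<\ell$ and that $\theta_1,\ldots,\theta_k\in D(\A)$ are $S$-independent and homogeneous of degrees $d_1,\ldots,d_k$. By the Hilbert series there is $\theta_{k+1}\in D(\A)_{d_{k+1}}$ outside their $S$-span. We claim that $\theta_1,\ldots,\theta_{k+1}$ are independent.

If not, there is a homogeneous relation $f\theta_{k+1}=\sum_{i\le k}f_i\theta_i$ with $\deg f>0$ and $\gcd(f,f_1,\ldots,f_k)=1$. Put $\Theta:=\theta_1\wedge\cdots\wedge\theta_k\neq0$. Wedging the relation with all $\theta_j$ for $j\le k$, $j\neq i$, gives $f_i\Theta\in fD^k(\A)$. By the gcd condition, $f$ divides all coefficients of $\Theta$ and of $\alpha_K^{-1}\iota_{\alpha_K}\Theta$ for each $K\in\A$. So $\Theta/f\in D^k(\A)$, although its degree is below $d_1+\cdots+d_k$. This proves the claim.

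By induction, $D(\A)$ contains a graded free submodule with the same Hilbert series, so it is free.\owari

\section{Examples and conjectures}

In this section $\K=\Q$. The first example is taken from Example 6.2 in \cite{A2}. We recompute it, because the counterexample depends on its exact polynomial.

\begin{example}
Let $H:v=0$, and let $\A$ be defined by
$$
v\prod_{i=1}^3u_i(u_i+v)\prod_{1\le i<j\le3}(u_i+u_j+v)=0.
$$
With $s_i:=2u_i+v$ this becomes $v\prod_i(s_i^2-v^2)\prod_{i<j}(s_i+s_j)=0$. Let $\theta$ run through a linear basis of the derivation module of the Boolean arrangement $\prod_{i<j}(s_i+s_j)=0$ in $\Q^3$. By Saito's criterion (\cite{OT}, Theorem 4.19), the three derivations $\sum_i(s_i^2-v^2)\theta(s_i)\partial_{s_i}$ and $\theta_E$ form a basis of $D(\A)$. So $\A$ is free with exponents $(1,3,3,3)$.

Here $d=3$. Deleting $u_2+u_3=0$ from $\A^H$ leaves a free arrangement with exponents $(1,2,2)$, and the restriction onto that plane has exponents $(1,3)$. By Remark \ref{recover},
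$$
(1-x)^3\Psi(\A^H)=(1+xy)\big(1+(3x^3-x^4)y+x^5y^2\big),
$$
and $ST(\A^H;x)=[2](x[3]^2+[4])$. Since $\A$ is free, (\ref{del}) gives
\begin{align*}
ST(\A';x)&=[2]\big([4]^3-x^4(x[3]^2+[4])\big)\\
&=[2](1+3x+6x^2+10x^3+11x^4+10x^5+7x^6+2x^7+x^8).
\end{align*}
This agrees with the value in \cite{A4}, and corrects the one in the arXiv version of \cite{A2}. Multiplying the last factor by $[5]$ gives the coefficients
$$
1,4,10,20,31,40,44,40,31,20,10,3,1.
$$
Therefore
\begin{equation}
ST(\A';x)=[2]\,\frac{[4]^4-x^{11}}{[5]}.
\label{STB}
\end{equation}

Let us also compute the corrections. All $b_X$ vanish, and
$$
(1+x^4y)\big(1+(3x^3-x^4)y+x^5y^2\big)-(1+x^3y)^3=(1-x)^3x^5y^2.
$$
So (\ref{main3}) gives $\sum\kappa_Xa_X=x^5y^2$. By (\ref{cok}), $\rho^1$ is surjective, and yet (\ref{add}) fails. Thus Theorem \ref{tame} (1) needs tameness.
\label{exB}
\end{example}

\begin{example}
In $\Q[u,v,z,w]$, put $s:=u+v$ and
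$$
f_1:=u(u-z)(u-3z),\quad f_2:=v(v-z)(v-w),\quad f_3:=s(s-2z)(s-3z-w).
$$
Let $Q(\A)=f_1f_2f_3\,z\prod_{c=-3}^4(w-cz)$, and let $H_c:w=cz$. For $z=1$ and $w\notin\{-3,\ldots,2\}$, the equation $f_1f_2f_3=0$ defines nine lines in three parallel classes, with exactly three triple points. Counting points modulo large primes gives
$$
\chi(\A;t)=(t-1)(t-8)(t^2-9t+24)=(t-8)\chi(\A^{H_c};t)\qquad(c=3,4).
$$
The derivations in $D(\A^{H_c})$ that kill $z$ correspond to the syzygies of $f_1,f_2,f_3$ on $H_c$.

For $c=3$, both $f_1-f_2$ and $8f_1-f_3$ are divisible by $u-v$, which gives a nonzero syzygy with quadratic coefficients. For $c=4$ there is none. Indeed, the coefficient of $f_3$ would define a conic through $(0,1)$, $(0,4)$, $(1,0)$, $(1,4)$, $(3,0)$ and $(3,1)$, and these points lie on no conic.

Hence $\Psi(\A^{H_3})\neq\Psi(\A^{H_4})$, while $d=7$ in both cases. So for at least one of these hyperplanes, (i) in Theorem \ref{tame} (3) holds and (iii) fails.
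\label{exdiv}
\end{example}

We turn to the palindromicity conjecture. The reverse of the factor $[4]^4-x^{11}$ in (\ref{STB}) is $[4]^4-x$. We realize this factor by a second arrangement, and then glue the two.

\begin{prop}
Let $k\ge3$, $e_1,\ldots,e_k\ge1$ and $z:=w_1+\cdots+w_k$. Put $F_i:=\prod_{j=0}^{e_i-1}(w_i+jz)$, and let $\B$ be the arrangement $zF_1\cdots F_k=0$ in $\Q^k$. Then
$$
ST(\B;x)=[2]\Big(\prod_i[e_i+1]-x\prod_i[e_i]\Big).
$$
\label{cycle}
\end{prop}

\noindent\textbf{Proof}.
At a common zero of the $F_i$ we have $w_i=-j_iz$ with $j_i\ge0$. Summing gives $z=0$, hence $w=0$. So $F_1,\ldots,F_k$ is a regular sequence, and the quotient ring has Hilbert series $\prod_i[e_i]$.

Apply Proposition \ref{split} with $h=z^{-1}\iota_z$. If $\iota_z\theta=0$, then $\theta\in D^p(\B)$ exactly when $F_i$ divides $\iota_{w_i}\theta$ for all $i$. The $F_i$ are pairwise coprime, so this means that $\theta$ lies in the exterior algebra on the $F_i\partial_{w_i}$. Since $\iota_z(F_i\partial_{w_i})=F_i$, the module $G_p$ is the module of $p$-cycles of the Koszul complex of $F_1,\ldots,F_k$. That complex is acyclic, so
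$$
(1+y)\sum_p\Hilb(G_p;x)y^p=\frac{\prod_i(1+x^{e_i}y)}{(1-x)^k}+y\prod_i[e_i].
$$
Put $y=-x$ and multiply by $1+x$.\owari

\begin{prop}
Let $\A_1,\A_2$ be arrangements whose coordinate rings $S_1,S_2$ share exactly one variable $z$, and assume that both contain $z=0$. Let $\A$ be defined by $Q(\A_1)Q(\A_2)/z\in S_1\otimes_{\K[z]}S_2$. Then
$$
(1-tx)\Psi(\A)=\Psi(\A_1)\Psi(\A_2).
$$
\label{glue}
\end{prop}

\noindent\textbf{Proof}.
Apply Proposition \ref{split} with $h=z^{-1}\iota_z$, and write $G(\A):=\bigoplus_pG_p$. Put $L_i:=S_i\otimes_\K\wedge^\bullet(\ker z)$, with $\ker z$ taken in the ambient space of $\A_i$. Then $G(\A_i)$ is the kernel of the map $L_i\to\bigoplus_KL_i/\alpha_KL_i$ given by the contractions, where $K\in\A_i\setminus\{\ker z\}$. So $L_i$, $G(\A_i)$ and $L_i/G(\A_i)$ are torsion free over $\K[z]$. They are graded and bounded below, hence free. With tensor products over $\K[z]$, it follows that
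$$
G(\A)=(G(\A_1)\otimes L_2)\cap(L_1\otimes G(\A_2))=G(\A_1)\otimes G(\A_2).
$$
Thus $\Psi(\A)/(1+xy)=(1-x)\Psi(\A_1)\Psi(\A_2)/(1+xy)^2$, as claimed.\owari

\noindent\textbf{Proof of Theorem \ref{palin} (2)}.
Take coordinates $u_1,u_2,v,w_1,\ldots,w_{12}$ on $\Q^{15}$. Put $u_3:=w_1+\cdots+w_{12}$ and $e_i:=\lceil i/4\rceil$, so that each of $1,2,3$ occurs four times among the $e_i$. Let $\A$ be defined by
$$
\prod_{i=1}^3u_i(u_i+v)\prod_{1\le i<j\le3}(u_i+u_j+v)\prod_{i=1}^{12}\prod_{j=0}^{e_i-1}(w_i+ju_3)=0.
$$
It has $9+24=33$ hyperplanes. They are all linked by the circuits $\{u_i,u_j+v,u_i+u_j+v\}$, $\{u_3,w_1,\ldots,w_{12}\}$ and $\{u_3,w_i,w_i+ju_3\}$. So $\A$ is irreducible.

This arrangement is obtained by gluing, along $z=u_3$, the arrangement $\A'$ of Example \ref{exB} and the arrangement $\B$ of Proposition \ref{cycle}. For the latter,
$$
ST(\B;x)=[2]\big([2]^4[3]^4[4]^4-x[2]^4[3]^4\big)=[2]^5[3]^4([4]^4-x).
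$$
So (\ref{STB}) and Proposition \ref{glue} give the stated formula for $ST(\A;x)$.

Every $[e]$ is palindromic, and $f(x)\mapsto x^{12}f(x^{-1})$ exchanges $[4]^4-x$ and $[4]^4-x^{11}$. Hence $ST(\A;x)$ is palindromic. Its factor $[4]^4-x$ is not equal to its own reverse up to sign, so it is not a product of cyclotomic polynomials. By Proposition \ref{standard} (4), $\A$ is not free.\owari

Conjecture 6.8 of \cite{A2} lists a third condition as equivalent to freeness and palindromicity, namely that $ST(\A;x)=\prod_{i=1}^\ell[d_i+1]$ for some $d_i$. For tame arrangements all three are equivalent by Theorem \ref{palin} (1). Our counterexample is palindromic and satisfies neither of the other two. It concerns $ST(\A;x)$, and makes no claim about the Hilbert series of the Solomon-Terao algebra. We have not decided the remaining implication, whose two-variable version is Theorem \ref{factor}.

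\begin{problem}
Is there a non-tame arrangement $\A$ with $ST(\A;x)=\prod_{i=1}^\ell[d_i+1]$?
\end{problem}

\end{document}
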